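\documentclass[11pt,twoside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}[section]
\newtheorem{lemma}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Airy point process at the liquid-gas boundary: a short proof]{A short proof of the Airy point process limit at the liquid-gas boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beffara, Chhita and Johansson proved that averaged height differences at the liquid-gas boundary of the two-periodic Aztec diamond converge to the extended Airy point process. We give a short proof that starts from the same asymptotics of the inverse Kasteleyn matrix. The Laplace transform of the height differences is a product of two determinants. The first belongs to the pure gas phase and tends to one by the Schwarz lemma. The second reduces to the Airy Fredholm determinant by a telescoping sum. The argument gives convergence of the Laplace transform at all complex arguments and allows a wider averaging window.
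\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The two-periodic Aztec diamond and its liquid-gas boundary}

Call a point $(i,j)\in\Z^2$ a \emph{white vertex} if $i$ is odd and $j$ is even, and a \emph{black vertex} if $i$ is even and $j$ is odd. Join two vertices when they differ by $\pm e_1$ or $\pm e_2$, where $e_1=(1,1)$ and $e_2=(-1,1)$. The part of this lattice in $[0,2n]^2$ is the \emph{Aztec diamond graph of size $n$}, and we take $n=4m$. The faces of the lattice have centers $se_1+de_2$ with $s,d\in\Z$. Those with $s$ odd and $d$ even are the \emph{$a$-faces}, and those with $s$ even and $d$ odd are the \emph{$b$-faces}. Every edge borders exactly one face of these two kinds and accordingly gets the weight $a$ or $b=1$. The \emph{two-periodic Aztec diamond} is the random perfect matching of the Aztec diamond graph whose law is proportional to the product of the weights of the matched edges, the \emph{dimers}. As in~\cite{CJ}, we fix $0<a<1$.

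A matching determines a \emph{height function} $h$ on the faces, up to an additive constant~\cite{Thu}. If we cross an edge with its black endpoint on our left, then $h$ changes by $+3$ when the edge is a dimer and by $-1$ otherwise.

For large $m$ the model has solid, liquid and gas regions in the sense of~\cite{KOS}. Its inverse Kasteleyn matrix was found by Chhita and Young~\cite{CY}; other exact approaches are in~\cite{BD,DK}. Chhita and Johansson~\cite{CJ} showed that at the liquid-gas boundary this matrix equals its gas phase counterpart plus a small Airy correction. Since the gas term dominates, this does not by itself produce an observable with Airy statistics. Beffara, Chhita and Johansson~\cite{BCJ} found one by averaging height differences, and theirs is the theorem that we reprove.

Later work has gone further into the geometry. Lattice paths responsible for the limit were identified in~\cite{BCJ2} for $a<1/3$, and a last path was shown in~\cite{JM} to converge to the Airy process when $a\to0$ at a suitable rate. Recently Chhita, Dauvergne and Finn~\cite{CDF} proved, for every $a\in(0,1)$, that the height function converges to an Airy surface plus independent noise and that certain Temperleyan paths converge to the Airy line ensemble. Those results are much finer than the one considered here, and we do not use them.

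\subsection{Definition of the random measure}

The definitions in this subsection are those of~\cite{BCJ}. The \emph{extended Airy kernel}~\cite{Joh,PS} is $\cA=\tilde\cA-\phi$, where
\begin{align*}
\tilde\cA(\beta,\zeta;\beta',\zeta')&=\int_0^\infty e^{-\lambda(\beta-\beta')}\mathrm{Ai}(\zeta+\lambda)\mathrm{Ai}(\zeta'+\lambda)\,d\lambda,\\
\phi(\beta,\zeta;\beta',\zeta')&=\frac{1}{\sqrt{4\pi(\beta'-\beta)}}
\exp\Big(-\frac{(\zeta-\zeta')^2}{4(\beta'-\beta)}-\frac{(\beta'-\beta)(\zeta+\zeta')}{2}+\frac{(\beta'-\beta)^3}{12}\Big)\quad\text{if }\beta<\beta',
\end{align*}
and $\phi=0$ if $\beta\ge\beta'$. Fix real numbers $\beta_1<\dots<\beta_{L_1}$ and disjoint bounded intervals $A_p=[\alpha_p^l,\alpha_p^r]$, $1\le p\le L_2$. Given $w_{p,q}\in\mathbb C$, let $\Psi$ equal $w_{p,q}$ on $\{\beta_q\}\times A_p$ and $0$ elsewhere. The \emph{extended Airy point process} $\mu_{\mathrm{Ai}}$ is characterized by
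\begin{equation}\label{Airy}
\mathbb E\Big[\exp\Big(\sum_{p,q}w_{p,q}\,\mu_{\mathrm{Ai}}(\{\beta_q\}\times A_p)\Big)\Big]
=\det\big(\I+(e^\Psi-1)\cA\big)_{L^2(\{\beta_1,\dots,\beta_{L_1}\}\times\mathbb R)}.
\end{equation}

The scaling constants are\footnote{The factor $1+c$ in $c_0$ is misprinted as $1+2c$ in~\cite{BCJ,CJ}. We use the correction given in~\cite{CDF}. The value of $c_0$ matters only inside Theorem~\ref{thm:CJ}.}
\[
c=\frac a{1+a^2},\quad \xi=-\frac{\sqrt{1-2c}}2,\quad c_0=\frac{(1-2c)^{2/3}}{(2c(1+c))^{1/3}},\quad
\lambda_1=\frac{\sqrt{1-2c}}{2c_0},\quad\lambda_2=\frac{(1-2c)^{3/2}}{2cc_0^2}.
\]
Put $N=\lambda_1(2m)^{1/3}$ and let $M=M(m)$ be a positive integer. With $[\,\cdot\,]$ denoting the integer part, set
\[
\rho_m=4[m(1+\xi)],\qquad\tau_m(q)=[\beta_q^2N],\qquad
\beta_m(q,k)=2[\beta_q\lambda_2(2m)^{2/3}+k\lambda_2(\log m)^2]
\]
for $1\le q\le L_1$ and $1\le k\le M$. By the \emph{line} $(q,k)$ we mean $\mathbb Re_1-\beta_m(q,k)e_2$, and the $M$ lines with a given $q$ form a \emph{bundle}. The edges crossing the line $(q,k)$ have midpoints
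\begin{equation}\label{z}
z^\eps_{q,k}(t)=\Big(\rho_m+2(t-\tau_m(q))-\eps+\frac12\Big)e_1-\beta_m(q,k)e_2,\qquad t\in\Z,\ \eps\in\{0,1\}.
\end{equation}
We identify these edges with their midpoints and call $\eps$ the \emph{parity}. The interval $A_p$ is represented on this line by
\[
I_{p,q,k}=\{z^\eps_{q,k}(t):t\in A_{p,m},\ \eps\in\{0,1\}\},\qquad
A_{p,m}=\{t\in\Z:[\alpha_p^lN]\le t\le[\alpha_p^rN]\}.
\]
These are the edges met when walking in the direction $e_1$ from one $a$-face $F_-$ to another $a$-face $F_+$, the \emph{end faces} of $I_{p,q,k}$. Writing $\Delta h(I_{p,q,k})=h(F_+)-h(F_-)$, the random signed measure $\mu_m$ is given by
\[
\mu_m(\{\beta_q\}\times A_p)=\frac1{4M}\sum_{k=1}^M\Delta h(I_{p,q,k}).
\]

\subsection{Main Theorem}

\begin{thma}\label{thm:main}
Suppose that $M\to\infty$ and $M(\log m)^2/m^{2/3}\to0$ as $m\to\infty$. Then, for all $w_{p,q}\in\mathbb C$,
\begin{equation}\label{main}
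\lim_{m\to\infty}\mathbb E\Big[\exp\Big(\sum_{p,q}w_{p,q}\,\mu_m(\{\beta_q\}\times A_p)\Big)\Big]
=\mathbb E\Big[\exp\Big(\sum_{p,q}w_{p,q}\,\mu_{\mathrm{Ai}}(\{\beta_q\}\times A_p)\Big)\Big].
\end{equation}
\end{thma}

This contains~\cite[Theorem 1.1]{BCJ}, where $M(\log m)^2/m^{1/3}\to0$ and the $w_{p,q}$ lie in a small disc.

We take the same two results as given that~\cite{BCJ} starts from, namely Kenyon's formula and the asymptotics of~\cite{CJ}, and we also begin by writing the Laplace transform as a determinant. In~\cite{BCJ} the logarithm of that determinant is expanded in traces whose terms are sorted into four classes. These are handled with pointwise estimates of the gas kernel in several regimes, a block Toeplitz computation and a combinatorial resummation. None of these steps is needed here, and no lemma of~\cite{BCJ} is used.

\subsection{Heuristic Interpretation}

The determinant has the form $\det(\I+GD+SD)$. Here $G$ is the gas kernel within the bundles, $S$ is close to the rescaled extended Airy kernel, and $D$ is diagonal of size $1/M$. We factor it as
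\[
\det(\I+GD)\,\det\big(\I+(\I+GD)^{-1}SD\big).
\]
The first factor describes the averaged height in a pure gas. Only the neighborhoods of the end faces contribute to its logarithm. There are $O(M)$ of them, each contributing $O(M^{-2})$, so this factor should tend to one.

For the second factor, the main observation is that a suitably normalized gas kernel, summed along a line, is \emph{exactly} minus a step function. Let $s=k/M$ be the position across a bundle. On functions that vary slowly along the lines, $\I+GD$ then acts like $f(s)\mapsto f(s)-w\int_s^1f$. This operator sends $e^{(1-s)w}$ to the constant $1$. So the bundle behaves like a single line with weight $w\int_0^1e^{(1-s)w}ds=e^w-1$, which is the weight in~\eqref{Airy}.

Several of the tools are borrowed. A Fredholm determinant is split into a local part and an Airy part at a solid-liquid boundary in~\cite[Section 4]{CJY}. Exponential moments of heights are treated as determinants of twisted Kasteleyn operators in~\cite{Dub}. The relation between the Kasteleyn operator and a Laplacian is classical, see~\cite{Ken00}, and its massive version is implicit in the gas kernel formula of~\cite{CJ}. The closed walks in Section~\ref{sec:gas} resemble the loops of~\cite{BCJ2} and the unitary network of~\cite{CC}.

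\subsection{Organization}

Section~\ref{sec:particles} expresses the Laplace transform as a determinant. Section~\ref{sec:asymptotics} recalls the asymptotics from~\cite{CJ} and states a proposition on the gas kernel. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, apart from the lemma on the first factor. That lemma is proved in Section~\ref{sec:gas}, and the proposition in Section~\ref{sec:kernel}.

\section{Inverse Kasteleyn matrices and the particle process}\label{sec:particles}

Fix the $w_{p,q}$ and a number $R>\max|w_{p,q}|$. Constants $C$ may depend on $a$, $R$, the $\beta_q$ and the $A_p$, but not on $m$. We take $m$ so large that all the lines are distinct and the $I_{p,q,k}$ are disjoint and inside the Aztec diamond. Their union $X_m$ has at most $CMN$ elements. Throughout, we abbreviate
\[
z=z^\eps_{q,k}(t),\qquad z'=z^{\eps'}_{q',k'}(t').
\]

For a point $x=(x_1,x_2)$, let $d(x)=(x_2-x_1)/2$ be its coordinate along $e_2$. The words \emph{above} and \emph{below} refer to this coordinate, so the lines of a bundle are numbered from the top down. Let $\mathtt W_\eps$ and $\mathtt B_\eps$ be the sets of white and of black vertices with $x_1+x_2\equiv2\eps+1\pmod 4$. The edge $z$ has weight $a$ and endpoints
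\begin{equation}\label{xy}
x(z)=z-\tfrac12(-1)^\eps e_2\in\mathtt W_\eps,\qquad y(z)=z+\tfrac12(-1)^\eps e_2\in\mathtt B_\eps.
\end{equation}
No two of the edges~\eqref{z} share a vertex.

The \emph{Kasteleyn matrix} $K$ of the Aztec diamond has rows indexed by black vertices and columns by white vertices. The entry $K(y,x)$ is the weight of the edge $yx$, multiplied by $\ii=\sqrt{-1}$ if the edge is parallel to $e_2$, and is $0$ if there is no such edge.

\begin{thma}[\cite{Ken97}]\label{thm:Kenyon}
The probability that distinct edges $y_1x_1,\dots,y_jx_j$ are all dimers equals
$\prod_{i=1}^jK(y_i,x_i)\cdot\det\big(K^{-1}(x_i,y_l)\big)_{1\le i,l\le j}$.
\end{thma}

Following~\cite{BCJ}, place a particle at each $z\in X_m$ that is a dimer. Since $I_{p,q,k}$ has equally many edges of each parity, $\Delta h(I_{p,q,k})/4$ is the sum of $(-1)^\eps$ over the particles in $I_{p,q,k}$. Define
\[
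w_q(t)=\sum_pw_{p,q}\mathbf 1_{A_{p,m}}(t),\qquad\psi(z)=(-1)^\eps w_q(t),\qquad
\mathsf L(z,z')=a\ii K^{-1}(x(z),y(z')).
\]
By Theorem~\ref{thm:Kenyon}, the expectation on the left of~\eqref{main} equals
\begin{equation}\label{det}
\mathbb E\Big[\prod_{\text{particles }z}\big(1+(e^{\psi(z)/M}-1)\big)\Big]=\det\big(\I+\mathsf L\,(e^{\psi/M}-1)\big)_{X_m}.
\end{equation}
Here and below, a function on $X_m$ also denotes the corresponding diagonal matrix.

Let $\K$ be the Kasteleyn matrix of the whole lattice, defined by the same rule and acting between $\ell^2$ spaces. Separating the edges of $a$-faces from those of $b$-faces gives $\K=\K_a+\K_b$. Every vertex lies on exactly one face of each kind, so $\K_a/a$ and $\K_b$ are direct sums of copies of $\left(\begin{smallmatrix}\ii&1\\1&\ii\end{smallmatrix}\right)$. This block is $\sqrt2$ times a unitary matrix. Hence
\begin{equation}\label{U}
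\K_b^{-1}=\tfrac12\K_b^*,\qquad\K=\K_b(\I-U),\qquad\text{where } U=-\K_b^{-1}\K_a\text{ has norm }\|U\|_{\ell^2}=a<1.
\end{equation}
In particular $\K$ has a bounded inverse. This is the \emph{gas kernel}, which in~\cite{CJ} is defined by Fourier inversion on the unit torus and denoted by $\K^{-1}_{1,1}$.

\section{Asymptotic formulas}\label{sec:asymptotics}

Put
\[
r=\sqrt{1+a^2},\qquad\cC=\frac{r+a-1}{\sqrt{2a}}\in(0,1),\qquad\kappa=\frac{1+a-r}{\sqrt{2a}}.
\]
Then $\cC^{-1}=(r+1-a)/\sqrt{2a}$ and $\kappa^{-1}=(1+a+r)/\sqrt{2a}$, and direct substitution gives
\begin{equation}\label{ids}
\cC^2+\cC^{-2}=\frac2c-2,\quad\kappa\cC=\frac{r-1}a=\frac a{r+1},\quad
\frac a\cC-\cC=(1-a)\kappa,\quad\frac1\cC-a\cC=\frac{1-a}\kappa.
\end{equation}
For $x=(x_1,x_2)\in\mathtt W_\eps$ and $y=(y_1,y_2)\in\mathtt B_{\eps'}$, define
\[
u(x)=\ii^{-x_1}(\ii\kappa)^\eps\,\cC^{d(x)},\qquad v(y)=\frac1{2r\kappa}\,\ii^{y_1}(-\ii\kappa)^{\eps'}\cC^{-d(y)}.
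\]
From~\eqref{xy} and the second identity in~\eqref{ids} we get
\begin{equation}\label{nu}
a\ii\,u(x(z))\,v(y(z))=(-1)^\eps\nu_\eps,\qquad\text{where }\nu_0=\frac{r+1}{2r},\quad\nu_1=\frac{r-1}{2r},\quad\nu_0+\nu_1=1.
\end{equation}

The \emph{scaled coordinates} $\hat x=(\beta,\zeta)$ of a vertex $x$ of either color are defined by
\[
x=\big(\rho_m+2(\zeta-\beta^2)N\big)e_1-2\beta\lambda_2(2m)^{2/3}e_2.
\]
We also write $\gamma(\beta,\zeta)=\beta\zeta-\beta^3/3$.

\begin{thma}[{\cite[Theorem 2.7 and its proof]{CJ}}]\label{thm:CJ}
As $m\to\infty$, uniformly over white $x$ and black $y$ with $\hat x,\hat y$ in a bounded set,
\[
N\,\frac{K^{-1}(x,y)-\K^{-1}(x,y)}{u(x)v(y)}=e^{\gamma(\hat y)-\gamma(\hat x)}\tilde\cA(\hat x;\hat y)+o(1).
\]
If, in addition, the first coordinates of $\hat x$ and $\hat y$ stay a positive distance apart, then
\[
N\,\frac{\K^{-1}(x,y)}{u(x)v(y)}=-e^{\gamma(\hat y)-\gamma(\hat x)}\phi(\hat x;\hat y)+o(1).
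\]
\end{thma}

\begin{remark}
The sign of $\beta$ is opposite to that in~\cite{CJ} and agrees with the restatement of this result in~\cite[Theorem 6.1]{BCJ}. There, the factor $u(x)v(y)/N$ is written as
\[
-\ii^{y_1-x_1+1}\cC^{d(x)-d(y)-1}c_0\,\mathtt g_{\eps,\eps'}(2m)^{-1/3},
\]
with a table of four constants that amounts to $\mathtt g_{\eps,\eps'}=\frac{\ii(r+a)}{1-a}(\ii\kappa)^\eps(-\ii\kappa)^{\eps'}$. The two expressions agree because $c_0\lambda_1=(1-a)/(2r)$ and $\cC=(r+a)\kappa$.
\end{remark}

We normalize the gas kernel in the same way, setting
\[
\cG(z,z')=\frac{\K^{-1}(x(z),y(z'))}{u(x(z))\,v(y(z'))}
\]
for all edges of the form~\eqref{z}. Define matrices $G$, $S$ and a diagonal matrix $D$ on $X_m$ by
\begin{gather*}
G(z,z')=\mathbf 1_{q=q'}\,\cG(z,z'),\qquad (G+S)(z,z')=\frac{K^{-1}(x(z),y(z'))}{u(x(z))\,v(y(z'))},\\
D(z)=(-1)^\eps\nu_\eps\,(e^{\psi(z)/M}-1).
\end{gather*}
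Note that $|D(z)|\le C/M$. Conjugating $\mathsf L$ by the function $z\mapsto u(x(z))$ and using~\eqref{nu}, we find
\begin{equation}\label{det2}
\det\big(\I+\mathsf L\,(e^{\psi/M}-1)\big)=\det(\I+GD+SD).
\end{equation}

By the assumption on $M$, both endpoints of $z\in X_m$ have scaled coordinates $\hat z+o(1)$, where $\hat z=(\beta_q,t/N)$. Apply the first formula of Theorem~\ref{thm:CJ} when $q=q'$, and the sum of the two formulas when $q\ne q'$. This gives, uniformly on $X_m\times X_m$,
\begin{equation}\label{S}
S(z,z')=S_0(z,z')+o(1/N),\qquad\text{where }S_0(z,z')=\frac1N\,e^{\gamma(\hat z')-\gamma(\hat z)}\cA(\hat z;\hat z').
\end{equation}
The entry $S_0(z,z')$ does not depend on $k,k',\eps,\eps'$.

Within a bundle we need only one identity and two bounds. They are proved in Section~\ref{sec:kernel}.

\begin{prop}\label{prop:gas}
Let $q=q'$ and $1\le k,k'\le M$.
\begin{enumerate}
\item For all $t\in\Z$ and $\eps\in\{0,1\}$,
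\[
\sum_{t'\in\Z}\ \sum_{\eps'\in\{0,1\}}\cG(z,z')\,\nu_{\eps'}=-\mathbf 1_{k'>k-\eps}.
\]
\item We have $|\cG(z,z')|\le g_{k,k'}(t'-t)$ for a function $g_{k,k'}$ on $\Z$ with
\[
\sum_{s\in\Z}g_{k,k'}(s)\le C\,\cC^{4\max(k-k',0)},\qquad\sum_{s\in\Z}|s|\,g_{k,k'}(s)\le C\sqrt M\log m.
\]
\end{enumerate}
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By~\eqref{det} and~\eqref{det2}, we have to show that $\det(\I+GD+SD)$ converges to the right side of~\eqref{Airy}. The contribution of the gas alone is given by the following lemma, whose proof is in Section~\ref{sec:gas}.

\begin{lemma}\label{lem:gas}
We have $\det(\I+GD)=1+O(1/M)$.
\end{lemma}

For matrices on $X_m$ we use the two norms
\[
\|B\|=\max_{z'}\sum_z|B(z,z')|,\qquad\|B\|_*=\sum_z\max_{z'}|B(z,z')|.
\]
The first is the operator norm on $\ell^1$. We have $\|BB'\|_*\le\|B\|\,\|B'\|_*$ and $\|BD\|_*\le C\|B\|_*/M$. We also have the standard estimate (compare~\cite[Section 3.4]{AGZ})
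\begin{equation}\label{Hadamard}
|\det(\I+B)-\det(\I+B')|\le\|B-B'\|_*\sum_{j\ge1}\frac{j^{j/2}}{(j-1)!}\max(\|B\|_*,\|B'\|_*)^{j-1}.
\end{equation}
To see it, expand both determinants in principal minors, replace the rows of $B$ by those of $B'$ one at a time, and apply Hadamard's inequality.

\begin{lemma}\label{lem:inverse}
For large $m$, the matrix $\I+GD$ is invertible and $\|(\I+GD)^{-1}\|\le C$.
\end{lemma}

\begin{proof}
We use an exponential weight, as is customary for Volterra equations~\cite{Bie}. Let $\Theta(z)=e^{\Lambda k/M}$ with $\Lambda>0$. By Proposition~\ref{prop:gas}(2),
\[
\|\Theta GD\Theta^{-1}\|\le\frac CM\Big(\sum_{j\ge0}e^{-\Lambda j/M}+e^\Lambda\sum_{j\ge1}\cC^{4j}\Big)\le C_1\Big(\frac1\Lambda+\frac{e^\Lambda}M\Big),
\]
where $C_1$ does not depend on $\Lambda$. For $\Lambda=4C_1$ and large $m$ this is at most $1/2$. The Neumann series then gives $\|(\I+GD)^{-1}\|\le2e^\Lambda$.
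\end{proof}

We next show that $(\I+GD)^{-1}$ acts on $S_0$ approximately as multiplication by an explicit function. Suppressing the dependence on $q$, put
\[
f_k(t)=e^{(1-k/M)w_q(t)}\quad(0\le k\le M),\qquad f(z)=f_{k-\eps}(t).
\]
For either parity, the definition of $D$ gives
\begin{equation}\label{telescope}
D(z)f(z)=\nu_\eps\big(f_{k-1}(t)-f_k(t)\big).
\end{equation}

\begin{lemma}\label{lem:solve}
The matrix $E=(\I+GD)fS_0-S_0$ satisfies $\|E\|_*=o(M)$.
\end{lemma}

\begin{proof}
Fix a bundle $q$ and a column $z''\in X_m$. For $z\in X_m$ in this bundle, $S_0(z,z'')$ is a function $\sigma(t)$ of $t$ alone. Let $H_k(t)=(f_{k-1}(t)-f_k(t))\sigma(t)$ for $t\in\bigcup_pA_{p,m}$, and let $H_k(t)=0$ for all other $t\in\Z$. In the following sums, $z'$ runs over all edges crossing the $M$ infinite lines of the bundle. By~\eqref{telescope},
\[
(GDfS_0)(z,z'')=\sum_{z'}\cG(z,z')\,\nu_{\eps'}H_{k'}(t').
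\]
If we replace $H_{k'}(t')$ by $H_{k'}(t)$, the sum telescopes, by Proposition~\ref{prop:gas}(1) and since $f_M=1$:
\[
\sum_{z'}\cG(z,z')\,\nu_{\eps'}H_{k'}(t)=-\sum_{k'=k-\eps+1}^MH_{k'}(t)=(1-f(z))\,\sigma(t).
\]
Subtracting the two identities gives
\begin{equation}\label{E}
E(z,z'')=\sum_{z'}\cG(z,z')\,\nu_{\eps'}\big(H_{k'}(t')-H_{k'}(t)\big).
\end{equation}

The kernel $\cA$ is smooth in $\zeta$ and $\zeta'$. Hence $|H_k(t+1)-H_k(t)|\le C/(MN^2)$ when $t$ and $t+1$ lie in the same $A_{p,m}$, which accounts for $O(N)$ values of $t$. At the ends of the intervals there are at most $2L_2$ further increments, each bounded by $C/(MN)$, and all other increments vanish. These bounds are uniform in $k$ and $z''$, so
\[
\sum_{t\in\Z}\max_{z''}|H_k(t+s)-H_k(t)|\le\frac{C|s|}{MN}\qquad\text{for all }s\in\Z.
\]
By~\eqref{E} and Proposition~\ref{prop:gas}(2), the rows in the bundle contribute to $\|E\|_*$ at most
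\[
\frac C{MN}\sum_{k,k'=1}^M\sum_{s\in\Z}|s|\,g_{k,k'}(s)\le CM\,\frac{\sqrt M\log m}N=o(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=(\I+GD)^{-1}SD$, so that
\[
\det(\I+GD+SD)=\det(\I+GD)\det(\I+T),\qquad T-fS_0D=(\I+GD)^{-1}(S-S_0-E)D.
\]
Since $|X_m|\le CMN$, formula~\eqref{S} gives $\|S-S_0\|_*=o(M)$ and $\|fS_0D\|_*\le C$. Lemmas~\ref{lem:inverse} and~\ref{lem:solve} therefore show that $\|T-fS_0D\|_*\to0$. By~\eqref{Hadamard} and Lemma~\ref{lem:gas}, it remains to find the limit of
\[
\det(\I+fS_0D)=\sum_{j\ge0}\frac1{j!}\sum_{z_1,\dots,z_j\in X_m}\det\big(S_0(z_i,z_l)\big)_{1\le i,l\le j}\prod_{i=1}^jD(z_i)f(z_i).
\]
The minors do not depend on the indices $k_i,\eps_i$ of the $z_i$, and by~\eqref{telescope} and~\eqref{nu},
\[
\sum_{k=1}^M\sum_{\eps\in\{0,1\}}D(z)f(z)=f_0(t)-f_M(t)=e^{w_q(t)}-1.
\]
The factors $e^{\pm\gamma}$ cancel in each minor, and we obtain
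\[
\det(\I+fS_0D)=\sum_{j\ge0}\frac1{j!\,N^j}\sum_{\substack{q_1,\dots,q_j\\t_1,\dots,t_j}}
\det\Big(\cA\big(\beta_{q_i},\tfrac{t_i}N;\beta_{q_l},\tfrac{t_l}N\big)\Big)_{1\le i,l\le j}\prod_{i=1}^j\big(e^{w_{q_i}(t_i)}-1\big).
\]
The $j$th term is a Riemann sum converging to the $j$th term of the Fredholm series of~\eqref{Airy}. By Hadamard's inequality it is bounded by $C^jj^{j/2}/j!$, so dominated convergence gives~\eqref{main}.
\end{proof}

\section{Proof of Lemma~\ref{lem:gas}}\label{sec:gas}

The matrix $GD$ has one diagonal block for each bundle, so we may consider a single bundle $q$. Undoing the conjugation in~\eqref{det2}, the determinant to be estimated is $Z(1/M)$, where
\[
Z(\omega)=\det\big(\I+\mathbb L\,(e^{\omega\psi}-1)\big),\qquad\mathbb L(z,z')=a\ii\,\K^{-1}(x(z),y(z')),
\]
and $z,z'\in X_m$ belong to this bundle. We show that $\log Z$ is $O(M)$ on a fixed disc and vanishes to second order at the origin.

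Let $V_\omega$ be the operator whose only nonzero entries are $V_\omega(y(z),x(z))=a\ii(e^{\omega\psi(z)}-1)$ for these $z$, and put $U_\omega=-\K_b^{-1}(\K_a+V_\omega)$. The edges $z$ are vertex-disjoint, so $\|V_\omega\|_{\ell^2}\le a(e^{R|\omega|}-1)$. By~\eqref{U},
\[
\|U_\omega\|_{\ell^2}\le ae^{R|\omega|}\le\sqrt a\qquad\text{for }|\omega|\le\delta:=\frac{\log(1/a)}{2R}.
\]
Since $V_\omega$ has finite rank, $Z(\omega)=\det(\I+\K^{-1}V_\omega)=\det\big((\I-U)^{-1}(\I-U_\omega)\big)$. It follows that for $|\omega|\le\delta$,
\[
Z(\omega)=e^{\Phi(\omega)},\qquad\Phi(\omega)=\sum_{j\ge1}\frac1j\operatorname{tr}\big(U^j-U_\omega^j\big).
\]
Indeed, the series converges uniformly by the bound~\eqref{Phi} below, both sides equal $1$ at $\omega=0$, and both have logarithmic derivative $-\operatorname{tr}\big((\I-U_\omega)^{-1}\partial_\omega U_\omega\big)$.

The diagonal entry $U^j(x,x)$ is a weighted sum over closed lattice walks of $2j$ steps from $x$. These walks go from white to black along edges of $b$-faces and from black to white along edges of $a$-faces. In $U_\omega^j(x,x)$, each passage through an edge $z$ of the bundle carries the extra factor $e^{\omega\psi(z)}$. By~\eqref{xy}, this factor is $e^{\omega w_q(t)}$ for a downward passage and $e^{-\omega w_q(t)}$ for an upward one.

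All these walks stay in the disc of radius $2j$ about $x$. Suppose that this disc contains none of the $2ML_2$ end faces of the bundle. Then $w_q$ is constant on the part of each line inside the disc. A closed walk crosses each line equally often in the two directions, so the extra factors cancel and $U_\omega^j(x,x)=U^j(x,x)$. At most $CMj^2$ vertices $x$ remain, and for each of them both entries are bounded by $a^{j/2}$. Therefore
\begin{equation}\label{Phi}
|\Phi(\omega)|\le CM\sum_{j\ge1}j\,a^{j/2}\le CM\qquad\text{for }|\omega|\le\delta.
\end{equation}

The operator $\K$ is invariant under translations by $2e_1$ and $2e_2$. It is also invariant under the half-turn about the center of an $a$-face, which exchanges the two parities. Hence $\mathbb L(z,z)$ does not depend on $z$, and
\[
\Phi(0)=0,\qquad\Phi'(0)=\sum_z\psi(z)\,\mathbb L(z,z)=0.
\]
The Schwarz lemma now improves~\eqref{Phi} to $|\Phi(\omega)|\le CM|\omega|^2/\delta^2$. For large $m$ we may take $\omega=1/M$, and we get $Z(1/M)=1+O(1/M)$.\qed

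\section{Proof of Proposition~\ref{prop:gas}}\label{sec:kernel}

We start with statement (2), for which we compute $\K\K^*$. The squared weights at a vertex add up to $2(1+a^2)$. Two consecutive collinear edges have weights $a$ and $1$. The two paths between the black corners of a face cancel, because they carry the phases $\ii$ and $-\ii$ and opposite sides of a face have equal weights. Thus $\K\K^*=2(1+a^2)(\I+2cP)$, where $P$ is the transition matrix of the simple random walk on black vertices with steps $\pm2e_1,\pm2e_2$. Since $2c<1$,
\begin{equation}\label{walk}
\K^{-1}=\frac1{2(1+a^2)}\,\K^*\sum_{j\ge0}(-2cP)^j.
\end{equation}
In particular, the rows of $\K^{-1}$ are absolutely summable.

Let $\Gamma(s,\ell)=\sum_{j\ge0}(2c)^jP^j(y,y+2se_1+2\ell e_2)$. This function is nonnegative, even in each variable and exponentially decaying. By the Fourier series of the Poisson kernel,
\[
\hat\Gamma(\theta,\ell):=\sum_{s\in\Z}\Gamma(s,\ell)e^{\ii s\theta}
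=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{\ii\ell\varphi}\,d\varphi}{1-c\cos\theta-c\cos\varphi}
=\hat\Gamma(\theta,0)\,\varrho(\theta)^{|\ell|},
\]
where $\varrho(\theta)\in(0,1)$ solves $\varrho+\varrho^{-1}=2/c-2\cos\theta$. The functions $\hat\Gamma(\cdot,0)$ and $\varrho$ are smooth and even, and $\varrho(0)=\cC^2$ by~\eqref{ids}. Taking the value and the second derivative at $\theta=0$ gives
\[
\sum_s\Gamma(s,\ell)\le C\,\cC^{2|\ell|},\qquad\sum_ss^2\,\Gamma(s,\ell)\le C(1+|\ell|)\,\cC^{2|\ell|}.
\]
By the Cauchy--Schwarz inequality, $\sum_s|s|\,\Gamma(s,\ell)\le C\sqrt{1+|\ell|}\,\cC^{2|\ell|}$.

Now let $2\ell=d(z)-d(z')=\beta_m(q,k')-\beta_m(q,k)$. Then $|u(x(z))v(y(z'))|\ge\cC^{2\ell}/C$, and~\eqref{walk} gives $|\cG(z,z')|\le g_{k,k'}(t'-t)$ with
\[
g_{k,k'}(s)=C\,\cC^{-2\ell}\sum_{i,j\in\{-1,0,1\}}\Gamma(s+i,\ell+j).
\]
Consequently
\[
\sum_sg_{k,k'}(s)\le C\,\cC^{2|\ell|-2\ell},\qquad\sum_s|s|\,g_{k,k'}(s)\le C\sqrt{1+|\ell|}.
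\]
Statement (2) follows, since $|\ell|\le CM(\log m)^2$ and since $\ell\le-(k-k')$ when $k>k'$.

For statement (1), we first check that $\K u=0$. Listing the neighbors of $y$ in the order $y+e_1$, $y-e_1$, $y+e_2$, $y-e_2$, we have
\[
(\K u)(y)=\ii^{-y_1}\cC^{d(y)}\times
\begin{cases}
a\kappa-\kappa-\cC+a/\cC&\text{if }y\in\mathtt B_0,\\
\ii\,(-1+a-a\kappa\cC+\kappa/\cC)&\text{if }y\in\mathtt B_1.
\end{cases}
\]
Both expressions vanish by the last two identities in~\eqref{ids}.

Let $\chi$ be the indicator function of the vertices above the line $(q,k')$. Since $\K u=0$,
\[
\K(\chi u)(y)=\sum_x\K(y,x)\,u(x)\,\big(\chi(x)-\chi(y)\big),
\]
and only edges crossing the line contribute. So $\K(\chi u)$ is supported on the vertices $y(z')$ with $z'$ on this line. By~\eqref{xy} and~\eqref{nu}, its values there are
\[
\K(\chi u)(y(z'))=-(-1)^{\eps'}a\ii\,u(x(z'))=-\frac{\nu_{\eps'}}{v(y(z'))}.
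\]
The function $\chi u$ is bounded because $\cC<1$, and $\K^{-1}$ has absolutely summable rows. Hence $\K^{-1}(\K(\chi u))=\chi u$. Evaluating at $x(z)$ and dividing by $u(x(z))$ gives
\[
-\sum_{t',\eps'}\cG(z,z')\,\nu_{\eps'}=\chi(x(z)).
\]
Finally, $x(z)$ lies above the line $(q,k')$ exactly when $k'>k$, or when $k'=k$ and $\eps=1$. This is the condition $k'>k-\eps$.\qed

\begin{remark}
The spacing $(\log m)^2$ was never used to decorrelate the lines. The proof needs only that the $M$ lines of a bundle are distinct and lie within distance $o(m^{2/3})$ of $\mathbb Re_1-2\beta_q\lambda_2(2m)^{2/3}e_2$. In particular, they may be consecutive rows of $a$-faces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.

\bibitem{BCJ} V. Beffara, S. Chhita and K. Johansson. Airy point process at the liquid-gas boundary. \emph{Ann. Probab.}, 46(5):2973--3013, 2018. Numbering as in arXiv:1606.08653.

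\bibitem{BCJ2} V. Beffara, S. Chhita and K. Johansson. Local geometry of the rough-smooth interface in the two-periodic Aztec diamond. \emph{Ann. Appl. Probab.}, 32(2):974--1017, 2022.

\bibitem{BD} T. Berggren and M. Duits. Correlation functions for determinantal processes defined by infinite block Toeplitz minors. \emph{Adv. Math.}, 356:106766, 2019.

\bibitem{Bie} A. Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{CC} J.~T. Chalker and P.~D. Coddington. Percolation, quantum tunnelling and the integer Hall effect. \emph{J. Phys. C}, 21:2665--2679, 1988.

\bibitem{CDF} S. Chhita, D. Dauvergne and T. Finn. The Airy line ensemble at the rough-smooth boundary. arXiv:2602.24063, 2026.

\bibitem{CJ} S. Chhita and K. Johansson. Domino statistics of the two-periodic Aztec diamond. \emph{Adv. Math.}, 294:37--149, 2016.

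\bibitem{CJY} S. Chhita, K. Johansson and B. Young. Asymptotic domino statistics in the Aztec diamond. \emph{Ann. Appl. Probab.}, 25(3):1232--1278, 2015.

\bibitem{CY} S. Chhita and B. Young. Coupling functions for domino tilings of Aztec diamonds. \emph{Adv. Math.}, 259:173--251, 2014.

\bibitem{Dub} J. Dub\'edat. Dimers and families of Cauchy--Riemann operators I. \emph{J. Amer. Math. Soc.}, 28(4):1063--1167, 2015.

\bibitem{DK} M. Duits and A.~B.~J. Kuijlaars. The two-periodic Aztec diamond and matrix valued orthogonal polynomials. \emph{J. Eur. Math. Soc.}, 23(4):1075--1131, 2021.

\bibitem{Joh} K. Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.}, 242:277--329, 2003.

\bibitem{JM} K. Johansson and S. Mason. Airy process at a thin rough region between frozen and smooth. arXiv:2302.04663, 2023.

\bibitem{Ken97} R. Kenyon. Local statistics of lattice dimers. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33(5):591--618, 1997.

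\bibitem{Ken00} R. Kenyon. Conformal invariance of domino tiling. \emph{Ann. Probab.}, 28(2):759--795, 2000.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield. Dimers and amoebae. \emph{Ann. of Math. (2)}, 163(3):1019--1056, 2006.

\bibitem{PS} M. Pr\"ahofer and H. Spohn. Scale invariance of the PNG droplet and the Airy process. \emph{J. Stat. Phys.}, 108:1071--1106, 2002.

\bibitem{Thu} W.~P. Thurston. Conway's tiling groups. \emph{Amer. Math. Monthly}, 97(8):757--773, 1990.

\end{thebibliography}

\end{document}
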